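# Nested terms in the Ordered Self-Cycle fragment: decidability, complexity, and the limit on equality

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Ordered Self-Cycle fragment (OSC) is a decidable extension of many-sorted EPR. On its infinite sort it forbids nested functions and, apart from the order, symbols with several arguments. We remove both restrictions, keeping only a condition on which terms may be asserted equal. We also allow several infinite sorts and any number of linear orders, prefix orders, partial orders and equivalence relations. The resulting fragment is decidable and has an automatic model property. Without EPR sorts it is NEXPTIME-complete over linear and prefix orders. Over linear orders, finite and well-ordered satisfiability are also decidable. The condition on equality is sharp in term depth: adding the single axiom ∀x s(p(x)) ≈ x makes the fragment undecidable.

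## 1. Known and new results

### 1.1 Previous work

Formulas are many-sorted, use ≈ for equality, and are in negation normal form. Constants are nullary functions. The *alternation graph* of a formula has an edge from sort S to sort S′ if some function has an argument of sort S and range S′, or if an ∃ over S′ lies in the scope of a ∀ over S.

OSC, introduced by Elad, Padon and Shoham [1], has a distinguished sort s∞ with a strict linear order ≺. Apart from the order axioms, a sentence must satisfy four conditions.

- **(O1)** It uses one variable x of sort s∞.
- **(O2)** The only cycles in its alternation graph are loops at s∞, and no other edge leaves s∞.
- **(O3)** Every symbol other than ≺ has at most one argument of sort s∞.
- **(O4)** The only non-ground term of sort s∞ used as a function argument is x.

A *symbolic structure* [1] has finitely many nodes p, each standing for a set {p} × Z_p with Z_p ⊆ ℤ. These sets, the functions and the relations are defined in linear integer arithmetic. Call it *simple* if each Z_p is {0} or ℤ and, on each tuple of nodes with indices x₁, x₂, …:

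- each function has a fixed target node and target index 0 or xᵢ + k;
- each relation is ⊤ or ⊥, except that ≺ may also be x₁ < x₂ or x₁ ≤ x₂.

The main theorem of [1] says that every satisfiable OSC sentence has a simple symbolic model from a computable finite family. Hence OSC is decidable.

Elad and Shoham later proved that finite and well-founded satisfiability of OSC are decidable [2]. They also proved decidability when ≺ is a prefix order, using symbolic structures over strings, and for some variants of the two order axioms [3]. These are the strongest results on OSC that I know of.

Two other lines of work are related. The prefix class ∃\*∀∃\* is decidable with functions but no equality [4, 5], and with equality but no functions [4, 6]. Neither result allows an order. Description logics with concrete domains [7, 8] allow orders, but on data attached to elements, so equal values need not have equal successors.

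### 1.2 The fragment NSC

Divide the sorts into *small* and *large*. A large sort may carry a *background theory*: a universal sentence about some relation symbols on that sort. Models must satisfy the background theories. All other relation symbols are *free*.

A term is *static* if it contains no variable of a large sort. Terms s and t are **close** if either

- one of them is static, or
- there is a term u such that each of s and t is u or has the form f(u₁,…,u_k), with every uᵢ equal to u or static.

The **Nested Self-Cycle fragment** NSC consists of the sentences satisfying the following.

- **(N1)** Every subformula has at most one free variable of a large sort.
- **(N2)** The alternation graph has no edge from a large sort to a small one, and no cycle among small sorts.
- **(N3)** Every positive equation s ≈ t has close sides.
- **(N4)** Every background literal ±R(t₁,…,t_k) is conjoined with tᵢ ≉ tⱼ for each pair that is not close.

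Arities, nesting, free literals and disequations are unrestricted. For a strict order, s ≺ t already implies s ≉ t, so we allow it for arbitrary terms and omit the disequation. For example, NSC contains

∀x. f(g(x)) ≺ h(x, g(f(x))) ∧ ( R(x, f(f(x))) ∨ g(f(x)) ≈ f(x) ).

Any two terms of an OSC sentence are close, so NSC contains OSC, over both linear and prefix orders.

Let α be a satisfiable universal sentence over a relational vocabulary σ. Call α **amalgamable** if there are a finite relational vocabulary σ⁺ ⊇ σ and a decidable class 𝒦 of finite σ⁺-structures, closed under isomorphism and under (possibly empty) substructures, such that:

- **(A1)** The σ-reducts of the members of 𝒦 are exactly the finite models of α.
- **(A2)** Suppose A, B′ ∈ 𝒦 have a common substructure B, with B′ = B ∪ {y} and y ∉ A. Then some member of 𝒦 with universe A ∪ {y} has both A and B′ as substructures.

Call α **uniform** if, for each pair B, B′, the atoms involving y in (A2) can be defined in A by quantifier-free formulas with parameters in B, independently of A. Call α **thin** if 𝒦 is in NP and each of its members has polynomially many one-point extensions in 𝒦.

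Linear orders, prefix orders and equivalence relations are uniform and thin, and partial orders are uniform (Lemma 1).

### 1.3 New results

A structure is *automatic* if its domain is a regular language and its relations and function graphs are recognized by finite automata reading tuples synchronously. First-order definable relations of such a structure are effectively recognizable in the same way [12]. So automatic structures, like symbolic ones, have finite descriptions and decidable model checking.

**Theorem 1.** Fix finitely many amalgamable background theories.

- (a) Satisfiability of NSC is decidable.
- (b) If the theories are uniform, every satisfiable NSC sentence has an automatic model, and one can be computed.
- (c) If they are thin, satisfiability of NSC sentences without small sorts is NEXPTIME-complete.

**Theorem 2.** Let the background theories be linear orders.

- (a) Satisfiability of NSC in finite structures is decidable, and so is satisfiability in well-ordered structures.
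- (b) Suppose there is one large sort with one order, and every ≺-atom has close sides. Then every satisfiable sentence has a simple symbolic model from a computable finite family.
- (c) Some satisfiable NSC sentence has no symbolic model in the sense of [1].

Part (b) gives the conclusion of the main theorem of [1] under much weaker hypotheses. Part (c) shows that a change of representation is necessary for the full fragment.

**Theorem 3.** Let the background theory be that of linear, prefix or partial orders. Satisfiability of one-sorted NSC sentences conjoined with ∀x s(p(x)) ≈ x is undecidable. Consequently, for fixed i ≥ j ≥ 0, the extension of NSC by all equations f₁(…fᵢ(x)…) ≈ g₁(…gⱼ(x)…) is decidable if and only if i ≤ 1.

I make no claim about the additional variants of the order axioms in [3], or about the exact complexity with small sorts.

**Borrowed ideas.** Gluing finite constraints along a tree by amalgamation follows Lutz and Miličić [7]. The use of weak MSO+U to bound chains follows Carapelle, Kartzow and Lohrey [9]. Covers of large girth are a standard tool [10]. Theorem 3 was suggested by the interaction of constants and inverse functions in description logics [11].

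## 2. Preliminaries

A *prefix order* is a strict partial order in which the predecessors of each element are linearly ordered.

**Lemma 1.** The empty theory and the theories of linear orders, prefix orders and equivalence relations are uniform and thin. The theory of partial orders is uniform. Amalgamability, uniformity and thinness are each preserved by conjunction over disjoint vocabularies.

*Proof.* For a conjunction, treat each vocabulary separately. The empty theory is trivial. For the next three theories take σ⁺ = σ.

- *Linear orders.* Put y immediately above its greatest predecessor in B, or at the bottom if it has none.
- *Equivalences.* Put y in the class prescribed by B′ if that class meets B, and otherwise in a new class.
- *Partial orders.* Put a ≺ y iff a ⪯ b ≺ y for some b ∈ B, and dually.

In the first two cases an m-element structure has at most m + 1 one-point extensions.

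For *prefix orders*, let 𝒦 consist of the structures (A, ≺, J) obtained as follows. The set A consists of nodes of a finite rooted tree, each having at most one child. The relation ≺ is proper ancestry. Writing ⊓ for nearest common ancestor, J(a,b,c) means a ⊓ b ⪯ c.

Every finite forest is such a reduct: add a root, and give each old node a new only child that adopts its children. This proves (A1).

Since a ⊓ b ⪯ c ⊓ d iff J(a,b,c) ∧ J(a,b,d), the structure determines the tree Â = {a ⊓ b : a, b ∈ A}. This tree is a witness with at most 2|A| nodes, so 𝒦 is in NP.

For (A2), if B is empty, make y a new root. Otherwise, in the tree of B′, let m be the deepest of the nodes y ⊓ b for b ∈ B. Let v be the nearest common ancestor of {b ∈ B : m ⪯ b}. Then v = b₁ ⊓ b₂ for some b₁, b₂ ∈ B, so v is also a node of Â. Modify Â as follows.

1. If m ≺ v, insert a new node as the parent of v. It is y if y = m. Otherwise attach y to it as a leaf.
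2. If m = v ∉ B, then v has at least two children, so v ∉ A ∪ {y}. Attach y to v as a leaf.
3. If m = v ∈ B, then no element of B is a proper descendant of v, by the choice of m. Give v a new only child, which adopts the old child if there is one, and attach y to it as a leaf.

In each case the induced structure on B ∪ {y} is B′. The position of y and of each y ⊓ a is determined by comparisons among meets of elements of A and v. These comparisons are quantifier-free in the parameters b₁, b₂, which gives uniformity. Finally, B′ is determined by B, v and the operation used, so B has O(|B| + 1) one-point extensions. ∎

**Lemma 2.** Let α be amalgamable, M ⊨ α, and π: N → M any map. Then N carries a σ⁺-structure whose finite substructures are in 𝒦, such that π is a σ-embedding on every subset on which it is injective.

*Proof.* By compactness we may assume N is finite. Choose one preimage of each point of π(N), copy the σ-structure from M, and expand it by (A1).

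Add the remaining points one at a time. Let A be the current structure and let π(y) = π(a) with a ∈ A. Apply (A2) with B = A ∖ {a} and with B′ the copy of A in which a is renamed y. A set on which π is injective omits a or y, so the required property is preserved. ∎

Since α is universal, any structure whose finite substructures are in 𝒦 satisfies α.

A *normal sentence* is an NSC sentence ∀x φ(x) with a single, large sort, where φ is quantifier-free and contains x and a constant.

**Lemma 3.** From an NSC sentence ψ one can compute finitely many normal sentences such that ψ is satisfiable iff one of them is. Their background theory is the conjunction of those of ψ. The equivalence also holds for finite and for well-ordered models, and an automatic model of one of them yields an automatic model of ψ. Without small sorts, they can be generated in nondeterministic polynomial time.

*Proof.* **Step 1.** Delete vacuous quantifiers and Skolemize from the outside in, using only the small universal variables in scope as arguments. This is legitimate for small existentials because, by (N2), they lie under no large universal. It is legitimate for a large existential ∃x θ because, by (N1), this subformula has no free large variable. The Skolem terms are static, so (N1)–(N4) persist.

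**Step 2.** Add a constant c_S to each sort S. By (N2) there are finitely many ground terms of small sorts. The sentence is now universal and no function leads from a large sort to a small one. So the small sorts of any model can be shrunk to the values of these terms.

Guess this bounded structure on the small sorts. Expand small quantifiers into conjunctions, and evaluate small terms and purely small atoms. Replace each remaining symbol h with small arguments d̄ by a new symbol h_d̄. Close terms remain close.

**Step 3.** Every quantified subformula is now a universal sentence in positive position. Guess the set Z of those that are true. In the main formula and in the bodies of the members of Z, replace each maximal quantified subformula by ⊤ if it is in Z, and by ⊥ otherwise. The conjunction of the results implies the previous sentence, and it holds in any model for which the guess is correct. It can be written as ⋀_S ∀x:S φ_S(x).

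**Step 4.** If there are several large sorts, introduce unary predicates P_S. Let φ be the conjunction over S of

P_S(c_S) ∧ ( ¬P_S(x) ∨ ( φ_S(x) ∧ ⋀_t P_{sort(t)}(t) ) ),

where t ranges over the subterms of φ_S.

A model of ∀x φ gives a many-sorted model: take a copy of P_S as the sort S, and replace ill-sorted function values by constants. Conversely, take the disjoint union of the sorts and extend the functions arbitrarily. Extend each background structure to the union by Lemma 2, applied to a retraction onto its sort. In the well-ordered case, append the other elements in a well-order instead.

Finally, add trivial equations if needed so that x and a constant occur. All these transformations preserve finiteness, and the passage back to ψ preserves automaticity. ∎

## 3. Building models from tiles

Fix a normal sentence ∀x φ of length n and an amalgamable α.

A *fact* over a set X is an expression h(ā) ↦ b with ā in X. Either h is a function symbol of φ and b ∈ X, or h is a free relation symbol of φ and b is a truth value. A set of facts is *consistent* if no h(ā) receives two values.

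Let X ∈ 𝒦 and let E be a consistent set of facts over X. We say that (X, E) *verifies* φ(a) if E evaluates every subterm and free atom of φ at x = a, and φ comes out true when equality and background relations are read in X.

Fix a finite alphabet Δ and a nonempty finite set G disjoint from Δ\*. A **tile** consists of:

- a finite prefix-closed set U ⊆ Δ\* containing the empty word ε;
- a structure X ∈ 𝒦 with universe G ∪ U;
- a consistent set E of facts over X such that (X, E) verifies φ(ε).

A **root tile** is defined in the same way, except that its universe is G ∪ (U ∖ {ε}) and it verifies φ(g) for every g ∈ G.

To *place* a tile at v ∈ Δ\*, rename each w ∈ U to vw and leave G fixed. A **tiling** is a prefix-closed set V ⊆ Δ\* with a root tile placed at ε and a tile placed at every other v ∈ V. Write X_v and E_v for the placed structure and facts. For v ∈ V and δ ∈ Δ we require:

- **(T1)** vδ ∈ V iff vδ ∈ X_v.
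- **(T2)** If vδ ∈ V, the restriction of X_v to G ∪ vδΔ\* is a substructure of X_{vδ}.
- **(T3)** If vδ ∈ V, each fact of E_v whose arguments lie in G ∪ vδΔ\*, but not all in G, belongs to E_{vδ}.
- **(T4)** If v ≠ ε, each fact of E_v with all arguments in G is a fact over G and belongs to E_ε.

By induction, (T2) and (T3) hold between any node of V and any of its descendants in V. Also, every X_v is contained in D = G ∪ (V ∖ {ε}).

**Lemma 4.** A tiling yields a model of α ∧ ∀x φ with domain D.

*Proof.* We first show that ⋃ E_v is consistent. Take two facts with the same symbol and arguments, placed at u and u′. If all arguments are in G, both facts belong to E_ε. Otherwise u and u′ are prefixes of one argument, so we may assume that u is a prefix of u′. All arguments lie in G ∪ u′Δ\*, so by (T3) both facts belong to E_{u′}. In both cases their values agree.

Interpret the functions and free relations by these facts. Give unspecified function values a fixed value in G, and make unspecified relation atoms false.

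For the background relations, process V in length-lexicographic order, starting with X_ε. Consider the step at vδ. An earlier tile that meets vδΔ\* is placed at a prefix of v. By (T2), the points of X_{vδ} already present therefore form exactly the common substructure

B = X_v ∩ (G ∪ vδΔ\*).

Add the other points of X_{vδ} one at a time by (A2). The limit satisfies α and contains every X_v as a substructure. For each a ∈ D, some placed tile verifies φ(a). ∎

A **certificate** consists of a root tile q₀ and a finite set 𝒬 of tiles satisfying (T4) relative to q₀. In addition, for each q ∈ 𝒬 ∪ {q₀} and each letter δ in its set U, it specifies a successor q·δ ∈ 𝒬 satisfying (T2) and (T3).

A certificate unfolds to a tiling. Conversely, a tiling with finitely many distinct tiles gives a certificate on those tiles: choose one occurrence of each tile and copy its successors.

**Lemma 5.** If α is uniform, a certificate yields an automatic model.

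*Proof.* Represent the elements of G by extra letters. The nodes carrying a given tile form a regular language. Each entry of a fact placed at v is in G or is v followed by a bounded suffix. So the domain, the free relations and the function graphs are synchronously recognizable.

In Lemma 4, use the uniform rules, and add the new points at vδ in an order depending only on δ and the tile at v. Then the following holds.

(∗) Let Y ⊇ B be any set of points already present at this step. The structure on Y ∪ X_{vδ} is determined by the structure on Y, the tile at v, and δ.

We describe an automaton reading (a₁,…,a_k). After ℓ letters, let vᵢ be the prefix of aᵢ read so far, with vᵢ = ε if aᵢ ∈ G. The state records:

- the tiles at the vᵢ;
- the length-lexicographic comparisons among the vᵢ;
- the atomic σ⁺-diagram, with equality, of ⋃ᵢ X_{vᵢ}, where each point is named by i and its name in the unplaced tile.

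There are finitely many states. The nodes reached by the next letters have length ℓ + 1, so they are processed after all the current vᵢ. Their relative order is determined by the state and the letters. Applying (∗) to the distinct new nodes in that order determines the next state. At the end, the state contains the atomic type of (a₁,…,a_k). ∎

## 4. Extracting tiles from models

Let M ⊨ α ∧ ∀x φ. Let Sub be the set of subterms of φ, and let C ⊆ M be the set of values of the ground subterms.

### 4.1 Unravelling

Let N be the least set containing C and containing a new formal element ⟨S, m⟩ for every finite S ⊆ N ∖ C and every m ∈ M ∖ C. Define π: N → M as the identity on C and by π⟨S, m⟩ = m.

To define f(ā) in N, put m = f^M(πā) and S = {a₁,…,a_k} ∖ C. Then

- f(ā) = m, if m ∈ C;
- f(ā) = b, if S = {b} and π(b) = m;
- f(ā) = ⟨S, m⟩, otherwise.

Thus π commutes with all functions. Pull the free relations back along π, and obtain the σ⁺-relations from Lemma 2.

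**Lemma 6.** N ⊨ α ∧ ∀x φ.

*Proof.* We claim that if s, t ∈ Sub are close and π(s(a)) = π(t(a)), then s(a) = t(a).

If one term is ground, the common image lies in C and so has only one preimage. Otherwise let u witness closeness, and put b = u(a). Ground arguments take values in C, so each of s(a) and t(a) is determined by its image m through the same rule. It is m if m ∈ C, it is b if m = π(b), and otherwise it is ⟨{b} ∖ C, m⟩. This proves the claim.

Truth at π(a) in M now implies truth at a in N for free literals, disequations and close equations.

Consider a background literal that is true at π(a) together with its disequations from (N4). Arguments that are not close have different images under π. Close arguments with the same image are equal, by the claim. So π is injective on the argument values, and Lemma 2 transfers the literal to N.

Since φ is a positive combination of these formulas, φ(a) holds. ∎

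### 4.2 A tree on N

An argument of a function may evaluate to a constant, so t(a) need not be built from a. We collect the resulting exceptional values in a finite set. For t ∈ Sub define

G_x = C,  G_{f(t₁,…,t_k)} = C ∪ f^N(G_{t₁} × … × G_{t_k}),

and let G = ⋃_t G_t. By induction |G_t| ≤ (n+1)^{|t|}, so |G| ≤ n(n+1)ⁿ.

If ⟨S, m⟩ ∈ G, then S ⊆ G. Indeed, an element of G_t ∖ C either is one of the arguments, and induction applies, or was formed from arguments in G.

Define a tree on {ε} ∪ (N ∖ G), where ε is a new root, by recursion on the construction of N. The parent of ⟨S, m⟩ is the nearest common ancestor of S ∖ G, or ε if S ⊆ G. Every node counts as its own ancestor and descendant.

For a ∈ N let T(a) = {t(a) : t ∈ Sub}. Put ⌊a⌋ = a if a ∉ G, and ⌊a⌋ = ε otherwise.

**Lemma 7.**

1. Let a ∉ G and t ∈ Sub. If t(a) ∈ G, then t(a) ∈ G_t. If t = f(t₁,…,t_k) and all tᵢ(a) are in G, then t(a) ∈ G.
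2. Every b ∈ T(a) ∖ G is a descendant of ⌊a⌋, and the path from ⌊a⌋ to b lies in T(a) ∪ {⌊a⌋}. In particular its length is at most n.
3. Suppose that ā has entries outside G, all of them descendants of v. Then f(ā) is in G or is a descendant of v.

*Proof.* (1) We prove the first assertion by induction on t. It is vacuous for t = x and immediate if t(a) ∈ C. Otherwise let S = {tᵢ(a) : i ≤ k} ∖ C. The value t(a) ∈ G is the sole member of S or has the form ⟨S, m⟩. In both cases S ⊆ G. By induction tᵢ(a) ∈ G_{tᵢ} for all i, so t(a) ∈ G_t. The second assertion follows by applying the first to the tᵢ.

(2) Use induction on t, where b = t(a). The claim is clear if t = x or b is one of the argument values. Otherwise b = ⟨S, m⟩, where S consists of argument values.

If S ⊄ G, then by induction all of S ∖ G descends from ⌊a⌋. So the parent of b lies on the path from ⌊a⌋ to a member of S ∖ G, and the claim follows. If S ⊆ G, then (1) forces a ∈ G, and the parent of b is ε = ⌊a⌋.

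(3) The value is in C, or is an argument, or has the form ⟨S, m⟩. In the last case, if it is outside G, its parent is a descendant of v. ∎

**Lemma 8.** There is a tiling with |G| ≤ n(n+1)ⁿ, |Δ| ≤ n(|G| + n), and all words in all tiles of length at most n. Its domain is identified with a subset of N, and its facts are true in N. If α is thin, it has at most 2^{poly(n)} distinct tiles, each of size 2^{poly(n)}.

*Proof.* Let N₀ be the closure of G under a ↦ T(a), and let V = {ε} ∪ (N₀ ∖ G). By Lemma 7(2), V is closed under parents.

Each b ∈ N₀ ∖ G lies in T(a) for some a ∈ N₀ with a ≠ b. Then ⌊a⌋ is a proper ancestor of b at distance at most n. So the children of any node of V lie in at most |G| + n sets T(a). Label them by distinct letters from an alphabet Δ of size n(|G| + n). This identifies V with a prefix-closed subset of Δ\*.

For v ∈ V, let A_v consist of G and the nonempty prefixes of v. Let X_v be the σ⁺-substructure of N on

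G ∪ ( vΔ\* ∩ ⋃_{a ∈ A_v} T(a) ).

The *facts used at a* are the at most n true facts that evaluate the subterms and free atoms of φ(a). Let E_ε consist of the facts used at elements of G and all true facts over G. Let E_{vδ} consist of the facts used at vδ and the facts of E_v required by (T3).

By Lemma 7(2), removing the prefix v from X_v ∖ G, and adding ε, gives a prefix-closed set of words of length at most n. By Lemma 7(2) and (3), E_v is a set of facts over X_v. By Lemma 6, these tiles verify φ.

Condition (T1) follows from the second paragraph. Conditions (T2) and (T3) hold by construction, and (T4) follows from Lemma 7(1).

Every tile has size 2^{poly(n)}, and there are at most 2^{poly(n)} nodes of depth at most n. For a deeper node v, at most n + 1 of the sets T(a) with a ∈ A_v meet vΔ\*. Its tile therefore has O(n²) words and O(n²) facts, each described by poly(n) bits. Its σ⁺-structure extends the fixed structure on G by O(n²) points. If α is thin, there are only 2^{poly(n)} such extensions. ∎

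### 4.3 Proof of Theorem 1

By Lemmas 1 and 3 it suffices to treat normal sentences. By Lemmas 4 and 8, such a sentence is satisfiable iff it has a certificate within the bounds of Lemma 8. There are finitely many candidates, and each can be checked. This proves (a).

Lemma 5 gives (b). A model can be computed by enumerating automatic structures and model checking them.

For the upper bound in (c), guess an exponential-size certificate together with witnesses for membership in 𝒦, and verify it.

For the lower bound (compare [6]), we reduce from the NEXPTIME-hard problem of covering the 2ᵏ × 2ᵏ torus by dominoes, with the first k cells prescribed [4, §6.1]. Use constants 0 ≉ 1 and functions b₁,…,b_{2k} satisfying bᵢ(x) ≈ 0 ∨ bᵢ(x) ≈ 1. The tuple b̄(x) names a cell.

Using only equations with constants, a polynomial-size formula says that b̄(h(x)) and b̄(v(x)) name its right and upper neighbours. Take a free 2k-ary relation R_d for each domino d. Require that exactly one R_d(b̄(x)) holds, that it matches the dominoes at b̄(h(x)) and b̄(v(x)), and that the prescribed cells are correct.

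This NSC sentence is satisfiable iff the torus can be covered. The background theory does not matter, since by Lemma 2 every nonempty set carries a model of α. ∎

## 5. Linear orders

**Lemma 9.** With the empty background theory, every satisfiable normal sentence has a finite model.

*Proof.* Take a certificate whose words have length at most n. View it as a finite multigraph with an edge e = (q, δ) from q to q·δ. Free groups are residually finite, so there is a finite group Γ with generators γ_e in which no nonempty reduced word of length at most 4n + 1 is trivial.

Form the graph with vertices (q, γ) and δ-edges from (q, γ) to (q·δ, γγ_{(q,δ)}). It has no undirected cycle of length at most 4n + 1. Let W be the set of vertices reachable from (q₀, 1). The domain of the model is G ∪ (W ∖ {(q₀, 1)}).

Place the tile q at each u = (q, γ) ∈ W by sending a word w to the endpoint of the w-path from u. Each placement is injective. It remains to show that the placed facts are consistent, since any completion of them is then a model.

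Take two facts with the same symbol and arguments, placed at u and u′. If all arguments are in G, apply (T4). Otherwise let S be the set of arguments outside G. The undirected ball of radius 2n around a member of S is a tree, and it contains the paths from u and from u′ to S.

The least subtree of this ball spanning S is contained in the union of the paths from u. So it is directed away from a unique vertex z, which depends only on S. The vertex z is reached from u by the longest common prefix of the words naming S in the tile at u. The same holds for u′. By (T3), both facts belong to the tile placed at z, so they agree. ∎

### Proof of Theorem 2(a)

Work with a normal sentence. We write the proof for one order. With several orders, impose each condition below on all of them.

Replace ¬(s ≺ t) by t ≺ s ∨ s ≈ t if s and t are close, and by t ≺ s otherwise. By (N4), the result is equivalent over linear orders. Now ≺ occurs only positively. Regard it as a *free* symbol, with the empty background theory. For a tiling within the bounds of Lemma 8, write a → b if it contains the fact that a ≺ b is true.

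**Claim.** There is a well-ordered model iff → is well-founded in some such tiling. There is a finite ordered model iff the →-walks have bounded length in some such tiling.

Given an ordered model M, take the tiling of Lemma 8. The map π sends → into ≺^M, which proves both forward implications.

If → is well-founded, extend it to a well-order on the model of Lemma 4. The sentence stays true because ≺ occurs only positively.

Suppose all walks have length at most B. Let Hᵢ hold of the elements at which the longest incoming walk has length i. Replace s ≺ t by

⋁_{i<j≤B} ( Hᵢ(s) ∧ Hⱼ(t) ),

and require that exactly one Hᵢ(x) holds. The new normal sentence is satisfiable, so it has a finite model by Lemma 9. Order that model by the index i, breaking ties arbitrarily. This proves the claim.

There are finitely many choices of G and Δ. For each, tilings are labellings of the Δ-ary tree over a finite alphabet, with a blank label outside V. Being a tiling is first-order definable. So is →, if the finitely many elements of G are handled by case distinction.

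Well-foundedness is expressible in monadic second-order logic, whose satisfiability over labelled infinite trees is decidable [13].

Walks have bounded length iff → is acyclic and the finite sets linearly ordered by its transitive closure have bounded size. This is expressible in weak MSO+U, which has quantifiers over finite sets and the quantifier "there are arbitrarily large finite sets such that". Satisfiability of weak MSO+U over labelled infinite trees is decidable [14]. ∎

### Proof of Theorem 2(b)

Steps 1–3 of Lemma 3 keep ≺-atoms close, and elements of small sorts can be represented by singleton nodes. So consider a normal sentence. Define two sets of terms, using the function symbols of φ.

- L consists of x, the ground subterms of φ, and all terms f(z̄) whose arguments are x or ground subterms, with at least one x.
- L₀ consists of all terms f(z̄) whose arguments are ground subterms.

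Let λ(x) say that ≺ is a strict linear order on the values of L ∪ L₀. These terms are pairwise close. Regarding ≺ as free, Lemma 9 gives a finite model F of ∀x (φ ∧ λ).

Let C be the set of values in F of the ground subterms of φ, and let C₀ ⊇ C be the set of values of L₀. For p ∈ F, let L(p) be the set of values of L at p, and let rk_p denote position in the linear order L(p). Fix a linear order ≪ on F that agrees with ≺ on C₀.

Define a structure on C ∪ ((F ∖ C) × ℤ), with projection ρ to F. Pull back all relations other than ≺ along ρ. Order C as in F. Put (p, z) in the gap of C that contains p, and order each gap first by z and then by ≪.

To define f(ā), let m = f^F(ρā).

- If m ∈ C, the value is m.
- Otherwise, if {ρa₁,…,ρa_k} ∖ C = {p} and (p, z) is the first argument outside C, the value is (m, z + rk_p(m) − rk_p(p)). Here m ∈ L(p), so this is defined.
- In all other cases the value is (m, 0).

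This is a linearly ordered simple symbolic structure, and ρ commutes with the functions.

For every element b, the map ρ is an order isomorphism from the values of L at b onto L(ρb). For b = (p, z), those values are the elements of C and the pairs (m, z + rk_p(m) − rk_p(p)) with m ∈ L(p) ∖ C. For b ∈ C, they lie in C ∪ ((C₀ ∖ C) × {0}), where ≪ gives the correct order. The map ρ also preserves and reflects all comparisons with elements of C.

So every equation or ≺-atom with close sides has the same truth value at a as at ρ(a). Free literals and disequations transfer from F as well. The structure is therefore a model.

To compute a suitable finite family, first decide satisfiability by Theorem 1. If the sentence is satisfiable, enumerate simple symbolic structures until one is a model. ∎

### Proof of Theorem 2(c)

Consider the sentence

∀x. x ≺ l(x) ≺ e(l(x)) ≺ r(x) ≺ e(r(x)) ≺ e(x).

It has a model on ℚ. Enumerate the rationals as q₁, q₂, … and put e(qᵢ) = qᵢ + 2⁻ⁱ. Every open interval contains some interval [y, e(y)]. So l(x) and r(x) can be chosen in the two halves of (x, e(x)).

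In any model, each interval I(a) = (a, e(a)) is infinite, and the intervals I(l(rʲ(a))) for j ≥ 0 are pairwise disjoint.

In a symbolic structure, Presburger quantifier elimination gives a modulus μ with the following property. For any fixed interval and node p, and all sufficiently large |z|, membership of (p, z) in the interval depends only on the sign of z and on z mod μ. So every infinite interval contains a tail of one of finitely many arithmetic progressions. Hence there cannot be infinitely many pairwise disjoint infinite intervals. ∎

## 6. Proof of Theorem 3

We force the elements sⁿ(c) to lie below all other elements of a predicate P. Strict inequalities can then simulate equality with them.

Abbreviate

y ∼ z := P(y) ∧ P(z) ∧ y ≺ b(z) ∧ z ≺ b(y).

Let Θ be the conjunction of ∀x s(p(x)) ≈ x and the universal closures of the following NSC formulas.

1. P(c) ∧ ( P(x) → P(s(x)) ∧ x ≺ b(x) ≺ s(x) )
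2. P(x) → x ≈ c ∨ ( P(p(x)) ∧ b(c) ≺ x )
3. P(x) → W(e(x)) ∧ u(e(x)) ≈ c ∧ p(x) ≺ m(e(x)) ∧ l(e(x)) ≺ x
4. W(x) → W(g(x)) ∧ u(g(x)) ∼ s(u(x)) ∧ m(x) ≺ m(g(x)) ∧ l(g(x)) ≺ l(x)
5. W(x) → m(x) ≺ b(u(x)) ∨ b(s(u(x))) ≺ l(x)

**A model of Θ.** On (ℚ, <), put P = ℕ, c = 0, s(x) = x + 1, p(x) = x − 1 and b(x) = x + ½. Then ∼ is equality on ℕ.

Let W consist of distinct rationals [j, i] for j, i ∈ ℕ. Choose rationals 0 < η₀ < η₁ < … < ½, and put

e(j) = [j, 0], g[j, i] = [j, i+1], u[j, i] = i, m[j, i] = j − 1 + ηᵢ, l[j, i] = j − ηᵢ.

Other values are arbitrary. Formulas 1–4 clearly hold. In formula 5, the first disjunct holds if j ≤ i + 1, and the second holds if j ≥ i + 2.

**Lemma 10.** In any model of Θ in which ≺ is a strict partial order, put kₙ = sⁿ(c). Then y ∼ kₙ implies y = kₙ.

*Proof.* By formula 1, kₙ ∈ P and kₙ ≺ b(kₙ) ≺ kₙ₊₁. Call z ∈ P *nonstandard* if it is none of the kₙ.

If z is nonstandard, so is p(z). It lies in P by formula 2, and p(z) = kₙ would give z = s(p(z)) = kₙ₊₁.

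We prove by strong induction on n:

(Fₙ) every nonstandard z satisfies b(kₙ) ≺ z.

First note that (Fₙ) implies the lemma for n. If y ∼ kₙ, then y ≺ b(kₙ), so y = kⱼ for some j. The inequalities kⱼ ≺ b(kₙ) and kₙ ≺ b(kⱼ) then force j = n.

Formula 2 gives (F₀). Assume (Fᵢ) for all i ≤ n, and let z be nonstandard. Put wᵢ = gⁱ(e(z)). Formulas 3 and 4, with the lemma for i ≤ n, give

u(wₙ) = kₙ, p(z) ≺ m(wₙ), l(wₙ) ≺ z.

By (Fₙ) applied to p(z), we have b(kₙ) ≺ m(wₙ). So the first disjunct of formula 5 fails at wₙ. The second gives b(kₙ₊₁) ≺ l(wₙ) ≺ z, which proves (Fₙ₊₁). ∎

**The reduction.** Take a deterministic two-counter machine started in state q₀ with both counters zero. Whether it halts is undecidable. Introduce a unary predicate Z_q for each state and unary functions r₁, r₂. Add

Z_{q₀}(c) ∧ r₁(c) ≈ c ∧ r₂(c) ≈ c ∧ ¬Z_halt(x).

For an instruction at q that increments counter 1 and goes to q′, add

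Z_q(x) → Z_{q′}(s(x)) ∧ r₁(s(x)) ∼ s(r₁(x)) ∧ r₂(s(x)) ∼ r₂(x).

Consider an instruction at q that goes to q′ if counter 1 is zero, and otherwise decrements it and goes to q″. Add that Z_q(x) implies r₂(s(x)) ∼ r₂(x) together with one of the following alternatives:

- r₁(x) ≈ c ∧ r₁(s(x)) ≈ c ∧ Z_{q′}(s(x));
- P(r₁(s(x))) ∧ s(r₁(s(x))) ∼ r₁(x) ∧ Z_{q″}(s(x)).

Treat counter 2 symmetrically. The universal closures of all these formulas are in NSC.

If the machine runs forever, expand the model on ℚ by storing the i-th configuration at i ∈ ℕ.

Conversely, take any model of Θ and these formulas. If the i-th configuration is (q, n₁, n₂), then Z_q(kᵢ) holds, r₁(kᵢ) = k_{n₁} and r₂(kᵢ) = k_{n₂}. This follows by induction on i from Lemma 10. In the second alternative above, y = r₁(kᵢ₊₁) lies in P and satisfies s(y) = k_{n₁}. Hence y ≺ k_{n₁}, so y is standard by (F_{n₁}). Therefore n₁ > 0 and y = k_{n₁−1}. Since Z_halt is empty, the machine never halts.

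The model constructed is linearly ordered, and the converse used only a strict partial order. So undecidability holds for all three background theories.

Finally, equations with i ≤ 1 have close sides and already belong to NSC. For i ≥ 2, add a function ι with the NSC axiom ∀x ι(x) ≈ x. The equation ι^{i−2}(s(p(x))) ≈ ιʲ(x) then has the permitted depths and expresses s(p(x)) ≈ x. ∎

## References

[1] N. Elad, O. Padon, S. Shoham. An infinite needle in a finite haystack: finding infinite counter-models in deductive verification. *PACMPL* 8 (POPL), Article 33, 2024.

[2] N. Elad, S. Shoham. Axe 'Em: eliminating spurious states with induction axioms. *PACMPL* 9 (POPL), Article 17, 2025. arXiv:2410.18671.

[3] N. Elad, S. Shoham. Decidability results for fragments of first-order logic via a symbolic model property. *LICS* 2026. arXiv:2605.05840.

[4] E. Börger, E. Grädel, Y. Gurevich. *The Classical Decision Problem.* Springer, 1997.

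[5] E. Grädel. Satisfiability of formulae with one ∀ is decidable in exponential time. *Archive for Mathematical Logic* 29, 1990.

[6] P. Kolaitis, M. Vardi. 0-1 laws and decision problems for fragments of second-order logic. *Information and Computation* 87, 1990.

[7] C. Lutz, M. Miličić. A tableau algorithm for description logics with concrete domains and general TBoxes. *Journal of Automated Reasoning* 38, 2007.

[8] S. Demri, T. Gu. Robustness of constraint automata for description logics with concrete domains. arXiv:2601.19644, 2026.

[9] C. Carapelle, A. Kartzow, M. Lohrey. Satisfiability of CTL\* with constraints. *CONCUR* 2013.

[10] M. Otto. Modal and guarded characterisation theorems over finite transition systems. *Annals of Pure and Applied Logic* 130, 2004.

[11] S. Rudolph. Undecidability results for database-inspired reasoning problems in very expressive description logics. *KR* 2016.

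[12] B. Khoussainov, A. Nerode. Automatic presentations of structures. *Logic and Computational Complexity*, LNCS 960, 1995.

[13] M. Rabin. Decidability of second-order theories and automata on infinite trees. *Transactions of the AMS* 141, 1969.

[14] M. Bojańczyk, S. Toruńczyk. Weak MSO+U over infinite trees. *STACS* 2012, 648–660.
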